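# Pruning-induced phases in wide ReLU networks: exact exponents, critical scaling, and the amentia threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trained neural networks survive the removal of many neurons, but only up to a point. By varying the training and evaluation dropout rates separately, Pan, Aggarwal and Pixley found three regimes numerically: eumentia, dementia and amentia. They conjectured that a Berezinskii–Kosterlitz–Thouless-like (BKT-like) transition separates the first two. We prove that this transition occurs, and determine its critical behavior, for deep ReLU networks trained by stochastic gradient descent in the lazy regime. The width need only be polylogarithmic in the dataset size $N$, and the data may be any distribution with separated classes. One margin function $\gamma$ fixes the phase diagram: the test cross-entropy is $N^{-\gamma+o(1)}$ if $\gamma>0$ and grows in proportion to $\ln N$ if $\gamma<0$. At every transversal phase boundary, the exponent of the essential singularity is exactly $\sigma=1$. The BKT value $\sigma=1/2$ and all finite correlation-length exponents $\nu$ are excluded. Amentia is absent at fixed depth. At depth proportional to $\ln N$ it appears at a sharp dropout threshold, which we compute.

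## I. Introduction

Large neural networks carry many more neurons than their tasks require. Dropout [1] removes neurons at random, so its rate is a continuous parameter with which to probe this redundancy. A basic question is whether performance is lost gradually or at a sharp transition. Numerical evidence for transitions has been reported for magnitude pruning [2] and for dropout [3].

Pan, Aggarwal and Pixley [3] trained fully-connected networks on MNIST at dropout rate $p$ and evaluated them at rate $q$. They fitted the test loss to $N^{\alpha_{\rm CE}}$ and named three phases: eumentia ($\alpha_{\rm CE}<0$), dementia ($\alpha_{\rm CE}>0$) and amentia ($\alpha_{\rm CE}\approx0$). Near the eumentia–dementia boundary, their data collapse in the variable $(q-q_c)(\ln N)^{1/\sigma}$, with fitted $\sigma$ between $0.8$ and $1.1$. The data collapse about equally well in $(q-q_c)N^{1/\nu}$ with $\nu\gtrsim8$. Because $N$ varies only sixfold, both the existence of a limiting transition and its universality class remained open.

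Earlier theory addresses neighboring questions. Mean-field analyses give the depth over which signals survive dropout at initialization [4–6]. Percolation describes when dropout disconnects a network [7]. For one hidden layer and polylogarithmic width, Mianjy and Arora [8] bound the test error of dropout training from above, building on Ref. [9]. None of these works gives the loss exponent in the $(p,q)$ plane.

The closest mathematical precedent concerns linear classifiers on a fixed finite dataset. There the weights grow as $\ln t$ times the maximum-margin vector [10,11], and Soudry et al. [10] noted that a misclassified validation point then makes the validation loss grow logarithmically. We establish this growth law for finite-width dropout networks, with a growing sample drawn from a possibly continuous distribution. We then combine it with a kernel that couples the two dropout rates.

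Our architecture and dropout rule are those of Ref. [3], but our training protocol differs. We use stochastic gradient descent (SGD) from a zero readout, under which the hidden features move little, whereas Ref. [3] uses Adam. Apart from Proposition 2, our results are therefore not statements about those particular MNIST runs.

Section II defines the model. Section III gives the phase diagram, a solvable dataset, the critical scaling, the accuracy, and the dependence on width and depth. Section IV concludes. The proofs are in Appendices A–F.

## II. Model and methods

### A. Fully-connected neural networks

Let $\mu$ be a distribution of pairs $(x,y)$, where $x\in\mathbb R^d$ is a unit vector and $y\in\{1,\dots,K\}$ with $K\ge2$. We assume that every class has positive probability and that different classes have disjoint supports. Write $H$ for the entropy of the label and $\tau=\ln N$.

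The network has $L$ hidden layers of width $n$:

$$
h^0=x,\qquad h^l=D^l\,\mathrm{ReLU}(W^lh^{l-1}+b^l),\qquad z=Vh^L+b^{L+1}. \tag{1}
$$

Here $D^l$ is the dropout mask. Initially the entries of $W^1$ are independent $\mathcal N(0,2)$, those of the other $W^l$ are independent $\mathcal N(0,2/n)$, and $V$ and all biases vanish. The loss is the cross-entropy

$$
\ell(z,y)=\ln\Big(1+\sum_{j\ne y}e^{z_j-z_y}\Big).
$$

The training set consists of $N$ independent samples. In each epoch it is shuffled and cut into batches of size at most a constant $B$. Each batch changes every weight and bias by $-\eta/n$ times the gradient of its summed loss.

Let $T$ be the total number of examples processed. For a constant $\bar\eta$ and some sequence $\zeta_N\to0$, we require

$$
N^{-\zeta_N}\le\eta\le\bar\eta,\qquad N\le T\le N^{1+\zeta_N}.
$$

Within these limits, the learning-rate schedule and the stopping time may depend on the data in any way.

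### B. Training and evaluation dropout rates

At rate $p$, the diagonal entries of $D^l$ are independently $0$ with probability $p$ and $1/(1-p)$ otherwise. Every presentation of an example receives fresh masks. We train at rate $p<1$ and evaluate at rate $q<1$.

Let $\mathcal L_N(q)$ be the loss of the trained network, averaged over a test sample and its masks. It depends on the training run, and all limits below hold in probability.

The two rates enter through $r=\sqrt{(1-p)(1-q)}$. Using the arc-cosine function [12]

$$
\kappa(u)=\frac{\sqrt{1-u^2}+(\pi-\arccos u)u}{\pi},
$$

define

$$
c_0(u)=u,\qquad c_l(u)=r\,\kappa(c_{l-1}(u)),\qquad k_r(u)=r^{-L}c_L(u). \tag{2}
$$

For $p=q$ this is the correlation map of Refs. [4,5]. Appendix A shows that there are vectors $\Phi_p(x)$, all in one Hilbert space $\mathcal H$, with

$$
\langle\Phi_p(x),\Phi_q(x')\rangle=k_r(x\cdot x').
$$

An element $w\in\mathbb R^K\otimes\mathcal H$ produces logits $\langle w,\Phi_q(x)\rangle\in\mathbb R^K$.

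A *constraint* is a triple $i=(x,y,j)$ with $(x,y)\in\operatorname{supp}\mu$ and $j\neq y$. Put $\psi_i(q)=(e_y-e_j)\otimes\Phi_q(x)$. The maximum-margin classifier at the training rate is

$$
w_*=\arg\min\{\|w\|:\ \langle w,\psi_i(p)\rangle\ge1\text{ for all }i\}. \tag{3}
$$

For $L\ge2$ it exists and equals $\int\psi_i(p)\,d\beta(i)$, where $\beta$ is a finite positive measure on the constraints that hold with equality (Appendix A). Finally, define

$$
\gamma_i(q)=\langle w_*,\psi_i(q)\rangle,\qquad
\gamma(p,q)=\min_i\gamma_i(q),\qquad
S=\int(e_y-e_j)\,d\beta. \tag{4}
$$

Thus $\gamma(p,q)$ is the worst margin that the classifier trained at rate $p$ has at rate $q$.

## III. Results

We first state the phase diagram and then examine its boundaries.

### A. Phase diagram

Let $\Gamma(x,y)=\min_{j\ne y}\gamma_{(x,y,j)}(q)$.

**Theorem 1.** Fix $L\ge2$ and $p,q\in[0,1)$. Let $N\to\infty$ with $n/\ln^2N\to\infty$.

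(a) **Eumentia.** If $\gamma(p,q)>0$, then
$$
\mathcal L_N(q)=N^{-\gamma(p,q)+o(1)}.
$$

(b) **Dementia.** If $\gamma(p,q)<0$, then
$$
\mathcal L_N(q)=(M+o(1))\ln N,\qquad M=\mathbb E_\mu\max(0,-\Gamma)>0 .
$$

(c) **Existence of the transition.** The function $\gamma(p,\cdot)$ is continuous, and $\gamma(p,p)=1$. If $S\ne0$, then $\gamma(p,q)\to-\infty$ as $q\to1$. Both phases then occur, and $\gamma$ vanishes at some $q_c\in(p,1)$.

In eumentia the exponent is therefore $\alpha_{\rm CE}=-\gamma(p,q)$. It does not depend on the width, batch size or schedule, and it depends on the data only through the class supports. In dementia the divergence is logarithmic. A power-law fit to $M\ln N$ returns a positive slope of about $1/\ln N$.

The mechanism is as follows. Raising $q$ preserves the mean of a masked activation but increases its variance. The next ReLU turns this variance into a shift of the mean, which is nearly the same for all inputs. The readout maps that shift to the direction $S$, favoring some classes over others. Additional data make the resulting errors more confident.

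### B. Exponents for a solvable dataset

Take two classes made of $P_1>P_2\ge1$ mutually orthogonal patterns, with arbitrary positive probabilities. The classes may have equal total probability. Set

$$
G(r)=k_r(1)-k_r(0),\qquad Q(r)=k_r(0)/G(r),\qquad Q_0=Q(1-p).
$$

**Proposition 1.** For every $L\geq2$,

$$
\gamma(p,q)=\frac{G(r)}{G(1-p)}\left[1-\frac{(P_1-P_2)\,|Q(r)-Q_0|}{1+(P_1+P_2)Q_0}\right]. \tag{5}
$$

There is a unique critical rate $q_c(p)\in(p,1)$, given by

$$
Q\Big(\sqrt{(1-p)(1-q_c)}\Big)=\frac{1+2P_1Q_0}{P_1-P_2}. \tag{6}
$$

Eumentia occupies $q<q_c$ and dementia occupies $q>q_c$. The margins that vanish at $q_c$ have strictly negative slope there, and $\beta_i>0$ for every constraint.

Equation (5) also holds for $P_1=P_2$. In that case $S=0$ and there is no dementia phase, so the hypothesis $S\ne0$ in Theorem 1(c) cannot simply be dropped.

### C. Critical scaling at the eumentia–dementia transition

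Let $q_c\in(0,1)$ be a zero of $\gamma(p,\cdot)$, and call a constraint *critical* if $\gamma_i(q_c)=0$. Let $a_-$ and $a_+$ be the least and greatest values of $-\gamma_i'(q_c)$ among critical constraints. The boundary is *transversal* if $a_->0$.

**Theorem 2.** Fix $L\ge2$ and $p$, and let $n/\ln^3N\to\infty$.

(a) Suppose $q_N$ and $q_N'$ stay bounded away from $1$, and $|q_N-q_N'|\ln N\to0$. Then $\mathcal L_N(q_N)/\mathcal L_N(q_N')\to1$.

(b) At a transversal boundary there are run-dependent points $q_N\to q_c$ such that, for each fixed $u\ge0$,

$$
e^{-a_+u}-o(1)\le\frac{\mathcal L_N(q_N-u/\ln N)}{\mathcal L_N(q_N)}\le Ke^{-a_-u}+o(1). \tag{7}
$$

(c) Suppose $\mu$ has finite support, all $\beta_i>0$, and $\eta$ and the number of epochs are constant. Then there are deterministic constants $b_i$ such that, for each fixed $u\in\mathbb R$,

$$
\mathcal L_N\Big(q_c+\frac u{\ln N}\Big)\to\sum_{(x,y)}\mu(x,y)\ln\Big(1+\sum_{j:\ i=(x,y,j)\text{ critical}}e^{-\gamma_i'(q_c)u-b_i}\Big). \tag{8}
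$$

Part (a) needs no transversality. It shows that a limiting collapse in $(q-q_c)N^{1/\nu}$ with finite $\nu$ must have a constant scaling function. The same holds for $(q-q_c)(\ln N)^{1/\sigma}$ with $\sigma<1$, which includes the BKT value $1/2$ [13].

Part (b) shows that the loss does vary on the scale $1/\ln N$. Hence $\sigma=1$ at every transversal boundary.

Part (c) proves the scaling ansatz of Ref. [3] with $\sigma=1$ and identifies the scaling function. All three parts apply to the dataset of Proposition 1. If the patterns of class 2 are equiprobable, the limit in Eq. (8) is $\mu(y=2)\ln(1+e^{a_-u-b})$.

The essential singularity has a simple origin. Along the law $N^{-\gamma}$, halving the loss costs a factor $\xi=2^{1/\gamma}$ in data. Since $\gamma\sim a_-(q_c-q)$,

$$
\xi=\exp\left[\frac{\ln2+o(1)}{a_-(q_c-q)}\right]\qquad\text{as } q\uparrow q_c .
$$

For comparison, these are the fits reported in Ref. [3]:

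| $p$ | 0.1 | 0.2 | 0.3 | 0.4 | 0.5 |
|---|---|---|---|---|---|
| $\sigma$ | 0.8(1) | 1.1(4) | 0.9(3) | 1.0(3) | 0.8(1) |
| $\nu$ | 8.1(7) | 11(3) | 9(2) | 10(3) | 8(1) |

Matching the logarithmic slopes of $N^{1/\nu}$ and $\ln N$ gives an apparent exponent $\nu=\ln N$. This runs from $9.2$ to $11.0$ over their dataset sizes. Each fitted $\sigma$ is within two error bars of $1$, and each fitted $\nu$ is within two error bars of that range. The agreement suggests, but does not prove, that the same mechanism operates under Adam.

### D. Accuracy

Under the hypotheses of Theorem 1, the test error lies between $\mu(\Gamma<0)-o(1)$ and $\mu(\Gamma\le0)+o(1)$ (Appendix C). The accuracy therefore tends to one in eumentia. In dementia it converges to $\mu(\Gamma>0)<1$ whenever $\mu(\Gamma=0)=0$, while the loss keeps growing. Reference [3] observed a similar saturation of the accuracy.

### E. Dependence on width and depth

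Some growth of the width is necessary for any optimizer.

**Proposition 2.** For arbitrary weights and biases, $\mathcal L_N(q)\ge q^nH$.

*Proof.* With probability $q^n$ the whole last hidden layer is masked. The logits are then independent of the input, and constant logits have expected loss at least $H$. ∎

For $q>0$, a decay $N^{-\gamma+o(1)}$ thus requires $n\ge(\gamma-o(1))\ln N/\ln(1/q)$. At fixed width the eumentia power law can only be transient. The width assumed in Theorem 1 is optimal up to the power of the logarithm.

Depth enters in two ways. For $L=1$ the kernel does not depend on $r$, so $\gamma\equiv1$ whenever problem (3) is feasible. Dementia therefore needs two hidden layers in this regime. Also, $\gamma(p,p)=1$ for every $p<1$, so there is no amentia at any fixed $L\geq2$.

Amentia appears when $L=\lfloor\lambda\ln N\rfloor$ with $\lambda>0$. Parametrize $p\in(0,1)$ by $\vartheta\in(0,\pi/2)$ and define $\theta(p)$ through

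$$
1-p=\frac{\pi}{\pi-\vartheta+\tan\vartheta},\qquad
\theta(p)=\lambda\ln\Big(1+\frac{\tan\vartheta}{\pi-\vartheta}\Big). \tag{9}
$$

The function $\theta$ increases from $0$ to $\infty$. Let $p_a$ be the solution of $\theta(p_a)=1$.

**Theorem 3.** Let $L=\lfloor\lambda\ln N\rfloor$. Train for one epoch with $B=1$ and the normalized learning rate $\eta=[k_{1-p}(1)\ln^2N]^{-1}$. Take $n\to\infty$ and then $N\to\infty$.

(a) If $0<p<p_a$, then $\mathcal L_N(p)\le N^{-(1-\theta(p))+o(1)}$.

(b) If $p>p_a$, then $\mathcal L_N(p)\to H$.

(c) If $p>1-e^{-1/\lambda}$, then $\mathcal L_N(q)\ge H-o(1)$ for every $q$.

Above $p_a$ the network does no better than predicting the class frequencies, and $\alpha_{\rm CE}=0$ at $q=p$. This turns the depth-scale criterion of Refs. [4,5,14] into a sharp threshold for the trained loss. For $\lambda=1/2$, corresponding to $L=5$ and $\ln N\approx10$, Eq. (9) gives $p_a\approx0.74$. The onset reported in Ref. [3] is near $0.7$, although those networks are far from our limit.

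## IV. Conclusions and outlook

For wide ReLU networks trained by SGD, the change from eumentia to dementia is a sharp transition. It occurs where the maximum-margin classifier learned at rate $p$ loses its margin at rate $q$. Because the logits grow as $\ln N$, a linear zero of that margin produces an essential singularity with $\sigma=1$. Amentia has a separate cause: dropout shrinks the contrast between inputs at each layer, until $N$ steps of SGD can no longer resolve it.

The main open problem is to extend these results to Adam and to feature learning. Overlapping classes, and the full $(p,q)$ diagram at depth $\lambda\ln N$, also remain to be treated.

## Appendix A: The two-rate kernel

In Appendices A–E, we restrict to $q\le\bar q<1$. Constants $C,c>0$ may depend on $\mu,L,B,\bar\eta,p$ and $\bar q$.

**Positivity.** The series $\kappa(u)=1/\pi+u/2+u^2/(2\pi)+\cdots$ converges on $[-1,1]$. Its coefficients are nonnegative, and those of $u$ and of all even powers are positive. Both $r$ and $r^{-L}$ are rank-one positive semidefinite kernels in $(p,q)$. Sums and products preserve positive semidefiniteness, so $k_r(x\cdot x')$ is a positive semidefinite kernel on pairs (input, rate). This defines $\Phi$.

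**Regularity.** The function $\kappa$ is increasing, convex and 1-Lipschitz, and it is smooth on $(-1,1)$. For $l\geq1$ we have $0\le c_l\le r$. Hence, uniformly in $u$, the kernel $k_r(u)$ is Lipschitz in $q\le\bar q$ and has bounded second $q$-derivative near any $q_c>0$.

**Separability.** Every Taylor coefficient of $c_2=r\kappa(r\kappa(u))$ is positive. Expanding $\kappa$ about $c_{l-1}(0)$ gives, for $m\ge1$,

$$
[u^m]c_l\ge r\kappa'(c_{l-1}(0))\,[u^m]c_{l-1}. \tag{A1}
$$

Thus $k_{1-p}(u)=\sum_m\omega_mu^m$ with all $\omega_m>0$ when $L\ge2$. We may represent $\Phi_p(x)$ as $\bigoplus_m\sqrt{\omega_m}\,x^{\otimes m}$. A fixed polynomial of degree $m_0$ is then a linear functional of $\Phi_p(x)$, with squared norm at most $C/\min_{m\le m_0}\omega_m$.

The class supports are disjoint compact sets. By the Stone–Weierstrass theorem, some polynomial logits have all margins at least one. Problem (3) is therefore feasible.

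Let $v\neq0$ be the shortest vector in the closed convex hull of the compact set $\{\psi_i(p)\}$. It is the mean of a probability measure on that set, and $\langle v,\psi_i(p)\rangle\ge\|v\|^2$ for all $i$. Every feasible $w$ has $\langle w,v\rangle\ge1$, so $w_*=v/\|v\|^2$. This yields $\beta$, with total mass $\Lambda:=\|w_*\|^2$. Since $\int\langle w_*,\psi_i(p)\rangle\,d\beta=\Lambda$, the measure $\beta$ is carried by constraints of margin one.

**Concentration.** We use the layer-by-layer argument of Ref. [15]. Pass $x$ and $x'$ through the initial network with independent masks of rates $p$ and $q$. Suppose the outputs of one layer have squared norms $ns^2$ and $ns'^2$ and cosine $u$. For the first layer, use $s=s'=1$ and $u=x\cdot x'$.

Conditionally, the three Gram entries of the next layer, divided by $n$, are averages of $n$ independent subexponential variables. Their means are

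$$
\frac{s^2}{1-p},\qquad \frac{s'^2}{1-q},\qquad ss'\kappa(u).
$$

This map of Gram entries is Lipschitz while $s,s'$ stay in a compact subset of $(0,\infty)$, and iterating it gives Eq. (2). Bernstein's inequality [16] at each layer yields, for $0<\delta\le1$,

$$
\Pr\big(|h^L\cdot h'^L/n-k_r(x\cdot x')|>\delta\big)\le Ce^{-cn\delta^2}. \tag{A2}
$$

## Appendix B: Reduction to a linear recursion

Number the examples $t=1,\dots,T$ in order of presentation. Let $z_t$ be the logits that the network actually computes for example $t$, and let $\eta_t$ be the learning rate of its batch. For $j\ne y_t$, set

$$
a_{t,j}=\operatorname{softmax}(z_t)_j,\qquad a_t=\sum_{j\ne y_t}a_{t,j}\le1,\qquad g_t=\sum_{j\ne y_t}a_{t,j}(e_{y_t}-e_j).
$$

Then $g_t=-\nabla_z\ell(z_t,y_t)$. Define

$$
A_t=\sum_{s\le t}\eta_sa_s,\qquad w_t=\sum_{s\le t}\eta_s\,g_s\otimes\Phi_p(x_s),\qquad m_{t,j}=\langle w_{t-1},\psi_{(x_t,y_t,j)}(p)\rangle .
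$$

These definitions give

$$
\|w_t-w_s\|\le C|A_t-A_s|,\qquad\langle w_t,w_*\rangle\ge A_t, \tag{B1}
$$

$$
\|w_t\|^2-\|w_{t-1}\|^2\le2\eta_t\sum_ja_{t,j}m_{t,j}+C\eta_ta_t. \tag{B2}
$$

Choose $\delta\to0$ with $n\delta^2/(\tau+\ln n)\to\infty$. If $n/\tau^3\to\infty$, we can and do also require $\delta\tau\to0$. Generate the stream of examples and masks up to length $N^{1+\zeta_N}$, regardless of when training stops. With probability tending to one, the following hold at the initial weights.

1. The operator norms obey $\|W^1\|\le C\sqrt n$ and $\|W^l\|\le C$ for $l\ge2$ [16].
2. For all $s\ne t$, the normalized overlap of the features of examples $s$ and $t$ is within $\delta$ of $k_{1-p}(x_s\cdot x_t)$.
3. For every $q\le\bar q$, a fresh test sample and mask have all their normalized overlaps with the stream within $2\delta$ of $k_r$. The exceptions have conditional probability smaller than any power of $1/N$.

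Item 2 follows from Eq. (A2) and a union bound. Adding Markov's inequality gives item 3, with tolerance $\delta$, on a grid of rates with mesh at most $1/n$. For any other $q$, use the next grid point $q'\ge q$. The mask law at $q$ has density at most $(1+C/n)^{nL}\le C$ relative to that at $q'$. For the same set of masked neurons, the initial features at the two rates differ by a factor $1+O(1/n)$. Item 3 follows.

**Lemma 1.** Let $\epsilon_N=C\tau(\delta+\tau^2/n)$. On this event and for large $N$, we have $A_T\le12\Lambda\tau$ and

$$
\|z_t-\langle w_{t'},\Phi_p(x_t)\rangle\|_\infty\le\epsilon_N, \tag{B3}
$$

where $t'$ is the last example of the preceding batch. The final test logits are always $O(\tau)$. Outside the exceptions in item 3, they are within $\epsilon_N$ of $\langle w_T,\Phi_q(x)\rangle$.

*Proof.* We use induction over batches. Assume that so far $A\le12\Lambda\tau$ and the hidden parameters have stayed within Euclidean distance one of their initial values.

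For every input and mask we then have $\|h^l\|\le C\sqrt n$. Summing the readout updates gives $\|V\|\le C\tau/\sqrt n$. By backpropagation, the hidden-parameter gradient of example $s$ has norm at most $Ca_s\|V\|\sqrt n\le C\tau a_s$. The hidden parameters have therefore moved by at most $C\tau^2/n$. Since ReLU is Lipschitz, so has every normalized feature $h^L/\sqrt n$.

A current feature $h$ has logits exactly

$$
z=\sum_{s\le t'}\eta_sg_s\,\frac{h_s\cdot h+1}{n},
$$

where $h_s$ is the feature that was used for example $s$. Item 2 now gives Eq. (B3) for the current batch.

We have $\epsilon_N=o(\tau)$ and $\|w_{t-1}-w_{t'}\|\le C$. Hence, uniformly in $t$ and $j$,

$$
a_{t,j}\le N^{o(1)}e^{-m_{t,j}},\qquad a_t\ge N^{-o(1)}\min(1,e^{-m_{t,j}}). \tag{B4}
$$

Sum Eq. (B2). Since $T\le N^2$, the terms with $m_{t,j}\ge5\tau$ contribute $o(1)$ in total. Thus $\|w_t\|^2\le11\tau A_t+1$. Equation (B1) gives $A_t^2\le\Lambda\|w_t\|^2$, and so $A_t\le12\Lambda\tau$ throughout the batch.

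The displacement bound $C\tau^2/n<1$ then holds after the batch, which closes the induction. The test statements follow from the same formula for $z$ and item 3. ∎

## Appendix C: Growth of the logits and proof of Theorem 1

**Lemma 2.** In probability, $\max_{1\le t\le T}\|w_t-w_*\ln t\|=o(\tau)$.

The proof compares the growth of $\|w_t\|$ with that of $\langle w_t,w_*\rangle$, as in the perceptron argument and in Ref. [17]. A covering argument replaces the assumption of a fixed finite dataset.

*Proof.* Fix $\varepsilon\in(0,1)$. The constants $C$ below do not depend on it. Put

$$
X_t=A_t/\Lambda\le12\tau,\qquad\rho_t=\max_{s\le t}\|w_s\|/\sqrt\Lambda\le C\tau .
$$

Cover each class support by finitely many balls centered in it. Each ball has positive probability. Take them small enough that every margin of any $w$ with $\|w\|\le C\tau$ varies by at most $\varepsilon\tau/2$ on each ball.

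A window of $J=2\lceil\tau^2\rceil$ consecutive examples contains $J/2$ consecutive examples from one epoch, and these are independent draws from $\mu$. By a union bound, with probability tending to one every such window visits every ball.

*Step 1: $\rho_t\ge\ln t-\varepsilon\tau$.* Suppose this fails at time $t$. Then $t>N^\varepsilon$. Cut the first $t$ examples into windows of length $J$, and consider one that starts after time $s$.

By minimality of $w_*$, some constraint has $\langle w_s,\psi_i(p)\rangle\le\|w_s\|/\sqrt\Lambda\le\rho_t$. If $A$ gains less than one during the window, then $w$ moves by at most $C$. An example from a ball containing that constraint then has a margin at most $\ln t-\varepsilon\tau/2+C$. By Eq. (B4), it adds at least $N^{\varepsilon/3}/t$ to $A$.

In either case the window adds at least $N^{\varepsilon/3}/t$. Hence $A_t\ge\lfloor t/J\rfloor N^{\varepsilon/3}/t$, which contradicts Lemma 1.

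*Step 2: alignment.* Consider the terms of Eq. (B2) with $m_{t,j}>\rho_{t-1}+2\varepsilon\tau$. By Step 1 they have $m_{t,j}\ge\ln t+\varepsilon\tau-\ln2$. Since also $m_{t,j}\le C\tau$, Eq. (B4) shows that their total is $o(1)$.

Summing the remaining terms and using $X_t\le12\tau$ gives

$$
\rho_t^2\le49\varepsilon\tau^2+2\sum_{s\le t}\rho_{s-1}(X_s-X_{s-1}).
$$

Because $2\sum_{s\le t}X_{s-1}(X_s-X_{s-1})\le X_t^2$, induction on $t$ yields $\rho_t\le X_t+7\sqrt\varepsilon\,\tau$. Step 1 then gives $X_t\ge\ln t-8\sqrt\varepsilon\,\tau$, and Eq. (B1) gives

$$
\|w_t-X_tw_*\|^2\le\Lambda(\rho_t^2-X_t^2)\le C\sqrt\varepsilon\,\tau^2. \tag{C1}
$$

*Step 3: the upper bound.* By Eq. (C1), every margin obeys $m_{s,j}\ge X_{s-1}-C_1\varepsilon^{1/4}\tau$ for a constant $C_1$. Fix $t$. By Eq. (B4), the steps $s\le t$ with $X_{s-1}\ge\ln t+(C_1+1)\varepsilon^{1/4}\tau$ add only $o(1)$ to $X$ in total. Any single step adds $O(1)$. Hence $X_t\le\ln t+C\varepsilon^{1/4}\tau$.

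Together, the three steps give $\|w_t-w_*\ln t\|\le C\varepsilon^{1/4}\tau$ for all $t\le T$. Since $\varepsilon$ is arbitrary, the lemma follows. ∎

*Proof of Theorem 1.* We have $\ln T=\tau+o(\tau)$. By Lemmas 1 and 2, the nonexceptional test logits satisfy, uniformly,

$$
z_y-z_j=\tau\,[\gamma_{(x,y,j)}(q)+o(1)]. \tag{C2}
$$

The exceptions have loss $O(\tau)$, so they contribute less than any power of $1/N$. Equation (C2) also proves the claim of Sec. III D.

(a) Every nonexceptional loss is at most $N^{-\gamma+o(1)}$. For each $\varepsilon>0$, continuity shows that $\Gamma<\gamma+\varepsilon$ on a set of positive probability. On that set the loss is at least $N^{-\gamma-\varepsilon-o(1)}$.

(b) Equation (C2) gives $\ell/\tau\to\max(0,-\Gamma)$ uniformly. Continuity gives $M>0$.

(c) Continuity follows from Appendix A, and $\gamma(p,p)=1$ follows from the minimality of $w_*$. As $q\to1$ we have $r\to0$. For $L\ge2$,

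$$
r^{L-1}k_r(u)=\kappa(c_{L-1}(u))\to1/\pi
$$

uniformly in $u$. Therefore $r^{L-1}\gamma_{(x,y,j)}(q)\to(S_y-S_j)/\pi$. The entries of $S$ sum to zero, so one of these limits is negative if $S\ne0$. ∎

## Appendix D: Finite-size scaling and proof of Theorem 2

Now $\epsilon_N\to0$. Since $\|\nabla_z\ell\|_1=2(1-e^{-\ell})\le2\ell$,

$$
|\ln\ell(z,y)-\ln\ell(z',y)|\le2\|z-z'\|_\infty. \tag{D1}
$$

Let $\mathcal R_q(w)=\mathbb E_\mu\,\ell(\langle w,\Phi_q(x)\rangle,y)$. We have $\mathcal R_q(w_T)\ge N^{-C}$, so the exceptions in Lemma 1 are negligible. Hence

$$
\mathcal L_N(q)=(1+o(1))\,\mathcal R_q(w_T)
$$

uniformly in $q\le\bar q$. It suffices to prove the theorem for $\mathcal R_q(w_T)$.

**Part (a).** The logits $\sum_t\eta_tg_tk_r(x_t\cdot x)$ are Lipschitz in $q$, with constant $CA_T\le C\tau$. Apply Eq. (D1).

**Part (b).** Put $m_i(q)=\langle w_T,\psi_i(q)\rangle$. By Lemma 2, $m_i/\tau\to\gamma_i$ uniformly. Both functions have uniformly bounded second derivatives near $q_c$, so their first derivatives also converge uniformly there.

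Fix $\varepsilon\in(0,a_-)$. By compactness, there are a neighborhood $U$ of the critical constraints and an interval around $q_c$ on which

$$
-m_i'/\tau\in[a_--\varepsilon,\ a_++\varepsilon]\quad(i\in U),\qquad m_i\ge c_\varepsilon\tau\quad(i\notin U).
$$

Thus $\min_im_i$ has a unique zero $q_N$ in this interval, and $q_N\to q_c$. The positive-probability argument in Theorem 1(a) gives $\mathcal R_{q_N}(w_T)\ge N^{-o(1)}$. The constraints outside $U$ contribute $O(N^{-c_\varepsilon})$ and may be discarded.

For a given test point, let $Y\le K-1$ be the sum of $e^{-m_i(q_N)}$ over its constraints in $U$. Moving to $q_N-u/\tau$ multiplies $Y$ by a factor

$$
s\in[e^{-(a_++\varepsilon)u},\ e^{-(a_--\varepsilon)u}].
$$

For $s\le1$ and $Y\le K-1$,

$$
s\ln(1+Y)\le\ln(1+sY)\le Ks\ln(1+Y).
$$

Averaging over test points and letting $\varepsilon\to0$ proves Eq. (7).

**Part (c).** We identify the constant term of $w_t$, following the residual method of Ref. [10]. Write $\psi_i=\psi_i(p)$, and let $\mu_i$ be the probability of the pattern in constraint $i$. The $\psi_i$ are linearly independent, because polynomials interpolate on finite sets. Let $\tilde w$ be the vector in their span with

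$$
\langle\tilde w,\psi_i\rangle=\ln(\eta\mu_i/\beta_i).
$$

Put $v=w_t-w_*\ln t-\tilde w$ and $v_i=\langle v,\psi_i\rangle$. Lemma 2 gives $\|v\|=o(\tau)$ at all times.

Cut the times $t\ge\sqrt N$ into blocks of length $J=\lfloor N^{1/4}\rfloor$. Each block meets at most two epochs. By Hoeffding's inequality, with probability tending to one the pattern of each constraint $i$ occurs $J\mu_i(1+o(1))$ times in every block.

At these times $a_t\le N^{-1/2+o(1)}$, so $w$ moves by $o(1)$ within a block or a batch. Equation (B3) then gives $a_{t,j}=(1+o(1))e^{-m_{t,j}}$. Since $\langle w_*,\psi_i\rangle=1$ for all $i$, one block changes $v$ by

$$
\Delta\sum_i\beta_i\big[(1+o(1))e^{-v_i}-1\big]\psi_i,\qquad\Delta=\ln(1+J/t)\le N^{-1/4}.
$$

The squared norm of this increment is at most $\Delta^2N^{o(1)}=o(\Delta)$. Its inner product with $v$ is $\Delta\sum_i\beta_iv_i[(1+o(1))e^{-v_i}-1]$, and each summand is at most $o(1)$.

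If $\|v\|\ge\varepsilon$, then some $|v_i|\ge c\|v\|$, and that summand is at most $-c_\varepsilon\|v\|$. So $\|v\|$ decreases by at least $c_\varepsilon'\Delta$ in every block that starts with $\|v\|\ge\varepsilon$.

The values of $\Delta$ sum to at least $\tau/2-o(1)$, while initially $\|v\|=o(\tau)$. Hence $\|v\|$ falls below $\varepsilon$. It then stays below $2\varepsilon$, since each block moves it by $o(1)$.

With $E$ epochs, we conclude that $w_T=\tau w_*+w_*\ln E+\tilde w+o(1)$. At $q=q_c+u/\tau$, the noncritical margins tend to $+\infty$. The critical ones tend to $\gamma_i'(q_c)u+b_i$, where $b_i=\langle\tilde w,\psi_i(q_c)\rangle$. This is Eq. (8). ∎

## Appendix E: Orthogonal patterns and proof of Proposition 1

Let $s_x=+1$ on class 1 and $s_x=-1$ on class 2. On the patterns, $k_r(x\cdot x')=G(r)[\delta_{xx'}+Q(r)]$. Write the difference of the two logits as $\sum_{x'}\alpha_{x'}k_r(x\cdot x')/G(1-p)$. Requiring all training margins to equal one gives

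$$
\alpha_x=s_x-Q_0Z,\qquad Z=\sum_x\alpha_x=\frac{P_1-P_2}{1+(P_1+P_2)Q_0}.
$$

Since $Q_0Z<1$, all $s_x\alpha_x$ are positive. The optimality conditions for problem (3) thus hold, with $\beta_x=s_x\alpha_x/[2G(1-p)]>0$. The evaluation margin of $x$ is

$$
\frac{G(r)}{G(1-p)}\big[1+s_xZ\,(Q(r)-Q_0)\big],
$$

which proves Eq. (5).

It remains to show that $Q'(r)<0$ on $(0,1)$. Let $\varphi(c)=c\kappa'(c)/\kappa(c)$. This is positive and strictly increasing on $(0,1)$, because $d\varphi/d\ln c$ is the variance of the degree $m$ under weights proportional to $c^m[u^m]\kappa$.

The quantities $E_l=\partial\ln c_l/\partial\ln r$ obey

$$
E_1=1,\qquad E_l=1+\varphi(c_{l-1})E_{l-1}.
$$

Since $c_l(1)>c_l(0)>0$ for $l\ge1$, induction gives $E_L(1)>E_L(0)$ for $L\ge2$. Hence $1+1/Q=c_L(1)/c_L(0)$ has positive $r$-derivative. It tends to one as $r\to0$, so $Q\to\infty$ there.

For $q\le p$ we have $|Q-Q_0|\le Q_0$, so $\gamma>0$. For $q>p$, the bracket in Eq. (5) decreases from $1$ to $-\infty$ with strictly negative slope. Its zero is given by Eq. (6). ∎

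## Appendix F: The amentia threshold and proof of Theorem 3

**Infinite width.** At fixed $N$, both $L$ and $A_T\le\eta N$ are bounded. The estimates of Appendix B then give logit errors that vanish as $n\to\infty$. By induction over the $N$ steps, the dynamics converges to exact SGD with kernel

$$
\hat k(u)=c_L(u)/c_L(1),\qquad r=1-p,
$$

and step size $\hat\eta=\tau^{-2}$. Denote its unit-norm features by $\hat\Phi$, its iterates by $w_t$ and its population loss by $\mathcal R$. The test loss converges to $\mathcal R(w_N)$.

**Contrast.** The map $c\mapsto r\kappa(c)$ is a contraction. Its fixed point is $\cos\vartheta$, with $\vartheta$ as in Eq. (9). Its slope there is

$$
\chi=\frac{\pi-\vartheta}{\pi-\vartheta+\tan\vartheta},\qquad\text{so that}\qquad\chi^L=N^{-\theta+o(1)}.
$$

By convexity of $\kappa$, and since $c_L(1)\ge r/\pi$,

$$
1-\hat k(-1)\le C\prod_{l<L}r\kappa'(c_l(1))=N^{-\theta+o(1)}. \tag{F1}
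$$

Conversely, Eq. (A1) shows that each fixed Taylor coefficient of $\hat k$ is at least $N^{-\theta+o(1)}$. The polynomial separator of Appendix A is therefore represented by a vector $w^\circ$ with all margins at least one and $\|w^\circ\|^2\le N^{\theta+o(1)}$.

**Last iterate.** We use the suffix-average argument of Ref. [18]; see Ref. [19] for its form with smooth losses. Let $F_t=\mathbb E\mathcal R(w_t)$. A stochastic gradient has squared norm at most $2a_t^2\le2\ell$.

Let $v$ be determined by the first $s$ samples. Expand $\|w_{t+1}-v\|^2$, use convexity, and sum over $s\le t\le N$, adding one fictitious last step. This gives

$$
(1-\hat\eta)\sum_{t=s}^NF_t\le(N-s+1)\,\mathbb E\mathcal R(v)+\frac{\mathbb E\|w_s-v\|^2}{2\hat\eta}. \tag{F2}
$$

Let $\bar F_m$ be the mean of the last $m$ values among $F_0,\dots,F_N$. Taking $v=w_s$ with $s=N-m$ gives $F_{N-m}\ge(1-\hat\eta)\bar F_{m+1}$. Since $m\bar F_m=(m+1)\bar F_{m+1}-F_{N-m}$, it follows that $\bar F_m\le(1+\hat\eta/m)\bar F_{m+1}$. Thus $F_N\le e^{\hat\eta(1+\tau)}\bar F_{N+1}$.

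Applying Eq. (F2) with $s=0$ now gives, for any deterministic $v$,

$$
F_N\le(1+o(1))\Big[\mathcal R(v)+\frac{\tau^2\|v\|^2}{2N}\Big]. \tag{F3}
$$

**Part (a).** Take $v=\tau w^\circ$, for which $\mathcal R(v)\le K/N$. Then $F_N\le N^{\theta-1+o(1)}$, and Markov's inequality gives the claim.

**Part (b).** By Eq. (F1), each logit varies across inputs by at most $N^{1-\theta+o(1)}\to0$. Hence $\mathcal R(w_N)\ge H-o(1)$ in every run.

For the upper bound, fix any input $x_0$ and take $v=(\ln\mu(y=j))_j\otimes\hat\Phi(x_0)$. Its norm is bounded, and $\mathcal R(v)\to H$ by Eq. (F1). Equation (F3) gives $F_N\le H+o(1)$. Therefore $\mathcal R(w_N)\to H$ in probability.

**Part (c).** At any evaluation rate, $0\le\partial_uk_r(u)=\prod_{l<L}\kappa'(c_l(u))\le1$. Each logit therefore varies across inputs by at most $2\eta N\le CN(1-p)^L$. This tends to zero when $p>1-e^{-1/\lambda}$, so the loss is at least $H-o(1)$. ∎
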